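\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Periodic solutions with and without collisions]
{Periodic solutions to a forced Kepler problem, with and without collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$
\ddot x=-\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\RR^d,
$$
where $U$ is $T$-periodic in time, with no smallness, symmetry or growth assumption. For $d=2$ and a merely continuous force, we find four generalized $T$-periodic solutions near each high level of the Keplerian action. The number four is optimal, and for a generic smooth forcing none of the solutions has a collision. For $d\geq3$ we prove that there are infinitely many \emph{collision-free} $T$-periodic solutions for \emph{every} smooth forcing term $\nabla_xU=p(t)$, and also for every smooth $U$ whose mean force at the origin is nonzero. Both statements fail in the plane. Finally, for each $d\geq 2$ we construct a smooth $U$ with no collision-free $T$-periodic solution.
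\end{abstract}

\keywords{Kepler problem; periodic solutions; collisions; variational methods; averaging.}
\subjclass[2020]{37J46, 70F05, 70F16.}

\maketitle

\section{Introduction and statement of the main results}

This paper deals with the $T$-periodic solutions of the forced Kepler problem
\begin{equation}\label{eq-main}
\ddot x=-\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\RR^d,\quad d\geq2,
\end{equation}
where $U$ is $T$-periodic in $t$ and is defined for $x$ in an open set containing the origin. The model case is $U(t,x)=p(t)\cdot x$, that is,
\begin{equation}\label{eq-forced}
\ddot x=-\frac{x}{|x|^3}+p(t).
\end{equation}
A solution is called \emph{classical} if it never vanishes.

Classical periodic solutions have been obtained under symmetry assumptions which exclude \eqref{eq-forced} \cite{AC,ST}, for small perturbations satisfying a nondegeneracy condition \cite{BO}, and for large forcing terms satisfying a topological condition \cite{AH,AHOU}. The results known for arbitrary forcing terms allow collisions, in the following sense due to Boscaggin, Ortega and Zhao \cite{BOZ}.

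\begin{definition}\label{def-gen}
A continuous $T$-periodic function $x$ is a \emph{generalized $T$-periodic solution} of \eqref{eq-main} if its zeros (the collisions) are isolated, it is a $\mathcal C^2$ solution between them, and both the direction $x/|x|$ and the energy
$$
h=\frac12|\dot x|^2-\frac1{|x|}
$$
extend continuously across them.
\end{definition}

In \cite{BOZ}, any prescribed number of such solutions is found for $d=2,3$ and $U$ small enough. Boscaggin, Dambrosio and Papini \cite{BDP} removed the smallness assumption in the plane: they obtained one generalized solution whenever $U$ is $\mathcal C^1$ and $U=\mathcal O(|x|^\alpha)$ at infinity, with $\alpha<2$. Barutello, Ortega and Verzini \cite{BOV} then found infinitely many for \eqref{eq-forced}, with $d=2,3$ and $p\in\mathcal C^1$. Using Rabinowitz--Floer theory, Zhao \cite{Zhao} found infinitely many for \eqref{eq-main}, in any dimension, when $U$ is $\mathcal C^\infty$ near the origin. None of these theorems says whether any of the solutions is classical.

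Our first result strengthens the theorem of \cite{BDP}, as well as the planar cases of \cite{BOV,Zhao}. Throughout, smooth means $\mathcal C^\infty$. We set
$$
A(x)=\int_0^T\Big(\frac12|\dot x|^2+\frac1{|x|}\Big)dt,\qquad A_k=\frac32\,T^{1/3}(2\pi k)^{2/3},
$$
so that $A_k$ is the action of the Kepler orbits of minimal period $T/k$.

\begin{theorem}\label{teo-plane}
Let $d=2$ and let $U$ and $\nabla_xU$ be continuous.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for every large integer $k$, equation \eqref{eq-main} has at least four generalized $T$-periodic solutions with
\begin{equation}\label{eq-level}
\max|x|\leq Ck^{-2/3},\qquad |A(x)-A_k|\leq Ck^{-2/3}.
\end{equation}
\item[(ii)] If $U$ is smooth then, for a residual set of $p\in\mathcal C^\infty(\RR/T\mathbb Z;\RR^2)$, all the generalized $T$-periodic solutions for the potential $U(t,x)+p(t)\cdot x$ are classical.
\end{itemize}
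\end{theorem}

Since $A_{k+1}-A_k$ has order $k^{-1/3}$, different large values of $k$ give different solutions. Our second and principal result is that, in higher dimension, collisions can be avoided with no genericity assumption.

\begin{theorem}\label{teo-space}
Let $d\geq3$, let $U$ be smooth, and assume one of the following:
\begin{itemize}
\item[(a)] $\int_0^T\nabla_xU(t,0)\,dt\neq0$;
\item[(b)] $U(t,x)=p(t)\cdot x$, with $p$ arbitrary.
\end{itemize}
Then there is $C>0$ such that, for every large integer $k$, equation \eqref{eq-main} has a classical $T$-periodic solution with
$$
C^{-1}k^{-2/3}\leq|x(t)|\leq Ck^{-2/3}\qquad\text{for all }t.
$$
In particular, \eqref{eq-forced} has infinitely many classical $T$-periodic solutions for every smooth $T$-periodic $p:\RR\to\RR^d$.
\end{theorem}

The third result shows that the alternative (a)--(b) cannot be dropped, that $d\geq3$ is necessary in both cases, and that the number four is optimal.

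\begin{theorem}\label{teo-sharp}
Let $T>0$.
\begin{itemize}
\item[(i)] For every $d\geq2$ there is a bounded smooth $U$ on $\RR\times\RR^d$ for which \eqref{eq-main} has no classical $T$-periodic solution.
\item[(ii)] If $d=2$ and $p$ is a small nonzero constant, the equilibrium is the only classical $T$-periodic solution of \eqref{eq-forced}.
\item[(iii)] There is a bounded smooth $U$ on $\RR\times\RR^2$, satisfying {\rm(a)}, for which \eqref{eq-main} has no classical $T$-periodic solution and, for each $k\geq1$, exactly four generalized ones with $k$ collisions per period. For any $C$, at most four of them satisfy \eqref{eq-level} when $k$ is large.
\end{itemize}
\end{theorem}

Thus the conclusion of \cite{BDP} cannot be improved to a classical solution. Moreover, \eqref{eq-forced} has infinitely many classical $T$-periodic solutions for all smooth $p$ if and only if $d\geq3$. We do not decide whether \eqref{eq-forced} always has at least one when $d=2$.

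Theorem \ref{teo-plane} is proved in Section \ref{sec2}. We combine the even nonlocal functional of \cite{BOV}, with a different normalization of time, and the idea from \cite{Zhao} of localizing near the origin and separating solutions by their action. Theorem \ref{teo-space} is proved in Section \ref{sec3} by averaging on the manifold of Kepler orbits, a method going back to Moser \cite{Moser} and Weinstein \cite{Wei}. The point is that the averaged Hamiltonian of \eqref{eq-forced} cannot vanish to fifth order unless $p\equiv0$, and that its leading term always has topologically essential critical points away from the collision orbits. Section \ref{sec4} contains the examples.

By the scaling $x(t)\mapsto\lambda^2x(t/\lambda^3)$ we assume from now on that $T=2\pi$. We also assume $U(t,0)=0$, and we write $\av g$ for the mean of a $2\pi$-periodic function $g$.

\section{Counting solutions in the plane}\label{sec2}

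We begin with an estimate which holds in any dimension.

\begin{lemma}\label{lem-virial}
Let $x$ be a generalized $2\pi$-periodic solution, and suppose that $F=\nabla_xU(t,x(t))$ satisfies $|F|\leq M$ and $|F\cdot x|\leq\rho$. Then $K=\av{|\dot x|^2}$ is finite and
$$
\big|\av{|x|^{-1}}-K\big|\leq\rho,\qquad |h(t)+K/2|\leq\rho+2\pi M\sqrt K\quad\text{for all }t.
$$
\end{lemma}

\begin{proof}
Since $h$ is bounded, $x\cdot\dot x$ tends to zero at collisions. Elsewhere its derivative is $\frac12|\dot x|^2+h+F\cdot x$. Hence $K<\infty$ and $\av h=-K/2-\av{F\cdot x}$. This gives the first inequality. The second follows because $h$ is continuous and $\dot h=F\cdot\dot x$.
\end{proof}

Now let $d=2$ and identify $\RR^2$ with $\mathbb C$; a dot still denotes the real scalar product. The Levi-Civita substitution $x=z^2$, $dt=|x|\,d\sigma$ turns \eqref{eq-main} into
\begin{equation}\label{eq-LC}
2z_{\sigma\sigma}=hz+|z|^2\bar zF,\qquad h_\sigma=F\cdot(z^2)_\sigma,\qquad t_\sigma=|z|^2,
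\end{equation}
where $F=\nabla_xU(t,z^2)$, on the invariant five-dimensional manifold
$$
\mathcal M=\{(z,z_\sigma,h,t):\ 2|z_\sigma|^2-h|z|^2=1\}.
$$
Put $J_\pm(z,z_\sigma,h,t)=(\pm z,\pm z_\sigma,h,t+2\pi)$. An orbit in $\mathcal M$ which joins a point $\xi$ to $J_\pm\xi$, in some time $S$, gives a generalized $2\pi$-periodic solution. Indeed, the zeros of $z$ are simple, and from $\dot x=2z_\sigma/\bar z$ one finds that $h$ is the energy and that \eqref{eq-main} holds. For smooth $U$, every generalized $2\pi$-periodic solution arises in this way, with $S=\int_0^{2\pi}dt/|x|$; see \cite[Section 4.1]{BOZ}.

\subsection{The regularized functional}

Fix a smooth cut-off function $\varrho$, equal to $1$ for $|x|\leq3$ and to $0$ for $|x|\geq4$. For $k$ large, let $U_k(t,x)=\varrho(k^{2/3}x)U(t,x)$. With $M$ independent of $k$,
\begin{equation}\label{eq-cut}
|\nabla_xU_k|\leq M,\qquad |U_k|+|x\cdot\nabla_xU_k|\leq Mk^{-2/3}.
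\end{equation}
Let $W$ be the real Hilbert space of the functions $z\in H^1_{\rm loc}(\RR;\mathbb C)$ with $z(s+2\pi)=(-1)^kz(s)$. For $z\in W\setminus\{0\}$, put $a=\av{|z|^2}$ and define $t_z$ by
\begin{equation}\label{eq-time}
t_z'=|z|^2/a,\qquad\av{t_z(s)-s}=0.
\end{equation}
We consider the even functional
$$
\mathcal B(z)=2a\av{|z'|^2}+\frac1a+\av{U_k(t_z,z^2)\,t_z'}.
$$
Its last term is at most $Mk^{-2/3}$ in absolute value.

\begin{proposition}\label{prop-B}
The functional $\mathcal B$ is $\mathcal C^1$ on $W\setminus\{0\}$ and satisfies the Palais--Smale condition at positive levels. Distinct pairs $\pm z$ of critical points give distinct generalized $2\pi$-periodic solutions $x=z^2\circ t_z^{-1}$ for the potential $U_k$, and
\begin{equation}\label{eq-BA}
\mathcal B(z)=\frac{A(x)}{2\pi}+\av{U_k(t,x)}.
\end{equation}
\end{proposition}

\begin{proof}
Given $z$, set $F=\nabla_xU_k(t_z,z^2)$ and $\gamma=\av{F\cdot(z^2)'}$. Define a $2\pi$-periodic function $h$ by
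$$
h'=F\cdot(z^2)'-\gamma,\qquad\av{h|z|^2}=2a^2\av{|z'|^2}-1.
$$
We claim that
\begin{equation}\label{eq-dB}
d\mathcal B(z)\zeta=4a\av{z'\cdot\zeta'}+\frac2a\av{(hz+|z|^2\bar zF)\cdot\zeta}.
\end{equation}
Suppose first that $U_k$ is smooth. Let $\delta a$ and $\delta t$ be the variations of $a$ and $t_z$ in the direction $\zeta$. After an integration by parts, the variation of the last term of $\mathcal B$ is
$$
\av{t_z'\,F\cdot(2z\zeta)}-\av{F\cdot(z^2)'\,\delta t}.
$$
By \eqref{eq-time}, $\delta t$ is periodic with zero mean. Therefore
$$
-\av{F\cdot(z^2)'\,\delta t}=\av{h\,\delta t'}=\frac2a\av{hz\cdot\zeta}-\big(2\av{|z'|^2}-a^{-2}\big)\delta a,
$$
and \eqref{eq-dB} follows. This formula does not involve $\partial_tU_k$. If we mollify a general $U_k$, the functionals and their differentials converge locally uniformly. So $\mathcal B$ is $\mathcal C^1$ and \eqref{eq-dB} holds in general.

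At a critical point, $z$ is $\mathcal C^2$ and $2a^2z''=hz+|z|^2\bar zF$. The periodic function $2a^2|z'|^2-h|z|^2$ then has derivative $\gamma|z|^2$ and mean $1$. Hence $\gamma=0$ and this function is identically $1$. With $\sigma=s/a$ we obtain an orbit of \eqref{eq-LC} in $\mathcal M$, and so a generalized solution $x$. Formula \eqref{eq-BA} is a change of variables. The solution $x$ determines $a=\av{|x|^{-1}}^{-1}$. It determines $t_z^{-1}=a\int dt/|x|$ up to a constant, which is fixed by \eqref{eq-time}. Thus it determines $z^2$, and also $\pm z$, because $z$ is $\mathcal C^1$ with simple zeros.

Finally, let $(z_n)$ be a Palais--Smale sequence at a level $c>0$. Then $1/a_n$ and $a_n\av{|z_n'|^2}$ are bounded. Suppose that $a_n\to\infty$ along a subsequence. Then $z_n'\to0$ in $L^2$ and $\min|z_n|\to\infty$. So $k$ is even and, for $n$ large, $F_n=0$ and the $h_n$ are bounded constants. Testing \eqref{eq-dB} with $z_n-\av{z_n}$ gives $a_n\av{|z_n'|^2}\to0$, whence $c=0$, a contradiction. Hence a subsequence converges weakly and uniformly to some $z\neq0$. Testing \eqref{eq-dB} with $z_n-z$ shows that the convergence is strong.
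\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-plane}(i)]
The space $W$ is spanned over $\mathbb C$ by the functions $e^{ijs/2}$ with $j\equiv k\pmod 2$. Let $W_<$ and $W_\leq$ be the spans of those with $|j|<k$ and $|j|\leq k$. Their real dimensions are $n$ and $n+4$, for some $n$. Define
$$
c_j=\inf_Z\max_Z\mathcal B,\qquad j=1,2,3,4,
$$
where $Z$ ranges over the compact symmetric subsets of $W\setminus\{0\}$ of Krasnoselskii genus at least $n+j$.

Every such $Z$ meets $W_<^\perp$, where
$$
2a\av{|z'|^2}+a^{-1}\geq\tfrac12k^2a^2+a^{-1}\geq\tfrac32k^{2/3}.
$$
On the sphere $\{z\in W_\leq:a=k^{-2/3}\}$, whose genus is $n+4$, the left-hand side is at most $\frac32k^{2/3}$. Hence
$$
|c_j-\tfrac32k^{2/3}|\leq Mk^{-2/3}.
$$
For $k$ large these levels are positive. The sublevel sets of $\mathcal B$ are closed in $W$, since $\mathcal B\to\infty$ at the origin. The Lusternik--Schnirelmann theorem for even functionals (see \cite{Rab}) therefore gives at least four pairs of critical points with values in $[c_1,c_4]$.

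Let $x$ be one of the corresponding solutions. By Lemma \ref{lem-virial}, \eqref{eq-cut} and \eqref{eq-BA}, we have $\mathcal B(z)=\frac32K+\mathcal O(k^{-2/3})$. So $K=k^{2/3}+\mathcal O(k^{-2/3})$, and the same lemma gives $h=-\frac12k^{2/3}+\mathcal O(k^{1/3})$. As $h\geq-1/|x|$, we get $|x|<3k^{-2/3}$ for $k$ large. Thus $x$ solves \eqref{eq-main} and satisfies \eqref{eq-level}.
\end{proof}

\subsection{Generic forcing terms}

Collisions form the three-dimensional submanifold $\mathcal M_0=\{z=0\}$ of $\mathcal M$, so they can be removed by transversality. The removal of collisions by a small change of the potential is also discussed in the last section of \cite{BOZ}.

\begin{proof}[Proof of Theorem \ref{teo-plane}(ii)]
Let $\varphi_p^\sigma$ be the flow of \eqref{eq-LC} on $\mathcal M$ for the potential $U+p\cdot x$. A generalized $2\pi$-periodic solution with a collision gives a solution of
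\begin{equation}\label{eq-bad}
\varphi_p^S(\xi)=J_\pm\xi,\qquad\xi\in\mathcal M_0,\quad S>0,
\end{equation}
where the $t$-coordinate of $\xi$ may be taken in $[0,2\pi]$. Fix a compact exhaustion $(D_n)$ of the spatial domain of $U$. Let $Z_n(p)$ be the set of these pairs $(\xi,S)$ such that $S\leq n$, and such that $|h|\leq n$ and $z^2\in D_n$ along the orbit. If $p_j\to p$, any sequence of points of $Z_n(p_j)$ has a subsequence converging to a point of $Z_n(p)$. So $Z_n(p)$ is compact and $\mathcal N_n=\{p:Z_n(p)\neq\emptyset\}$ is closed. It suffices to show that $\mathcal N_n$ has empty interior.

Let $(\xi,S)\in Z_n(p_0)$. We claim that the derivative of $\varphi_p^S(\xi)$ with respect to $(S,p)$ is onto. Choose a collision-free time interval $[t_1,t_2]$ inside the period which starts at $\xi$. Let $\mathcal Ly=0$ be the linearization of the equation of motion on this interval. Let $\vartheta$ be smooth, equal to $0$ near $t_1$ and to $1$ near $t_2$. For any solution of $\mathcal Ly=0$, the function $\delta p=\mathcal L(\vartheta y)$ is supported in $(t_1,t_2)$. Extended periodically, it produces the variation $(y(t_2),\dot y(t_2))$ of position and velocity at time $t_2$. We thus obtain all four directions tangent to $\{t=t_2\}$, and varying $S$ gives the direction of the flow. This proves the claim.

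By compactness, one finite-dimensional space $V$ of variations of $p$ suffices at all points of $Z_n(p_0)$. Near $Z_n(p_0)\times\{p_0\}$, the solutions $(\xi,S,p)$ of \eqref{eq-bad} with $p\in p_0+V$ then form a manifold of dimension $3+1+\dim V-5<\dim V$. Its projection to $p_0+V$ has measure zero, and it contains all the points of $\mathcal N_n\cap(p_0+V)$ close to $p_0$. Hence $p_0$ is not interior to $\mathcal N_n$.
\end{proof}

\section{Avoiding collisions in space}\label{sec3}

In this section we prove Theorem \ref{teo-space}. Put $p(t)=\nabla_xU(t,0)$. In case (b) we may assume $p\not\equiv0$, since otherwise circular orbits do the job. Set
$$
\eps=k^{-1/3},\qquad x=\eps^2q,\qquad\dot x=\eps^{-1}v.
$$
Then \eqref{eq-main} is the Hamiltonian system of
\begin{equation}\label{eq-H}
H=\eps^{-3}H_0-\eps^{-1}U(t,\eps^2q)=\eps^{-3}H_0-\eps\,p(t)\cdot q+\mathcal O(\eps^3),
\end{equation}
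where $H_0=\frac12|v|^2-1/|q|$. The remainder is absent in case (b). Our conventions are $\omega=dq\wedge dv$, $\omega(X_G,\cdot)=dG$ and $\{F,G\}=dF(X_G)$.

\subsection{The manifold of Kepler orbits}

We recall some standard facts (see \cite{Moser}). On the set $\mathcal P=\{H_0<0,\ q\wedge v\neq0\}$ of elliptic motions, the function $\Lambda=(-2H_0)^{-1/2}$ generates a free action $\phi_\theta$ of $\RR/2\pi\mathbb Z$. The flow of $H_0$ is $\phi_{t\Lambda^{-3}}$, and the major semi-axis is $a=\Lambda^2$. We write $[F]$ for the average of $F$ under this action, and call $F$ \emph{invariant} if $F=[F]$. The angular momentum, seen as a skew-symmetric operator, and the eccentricity vector are
$$
Lw=(q\cdot w)v-(v\cdot w)q,\qquad e=\big(|v|^2-|q|^{-1}\big)q-(q\cdot v)v.
$$
The components of $L$ and $\Lambda e$ are invariant and span a copy of $\mathfrak{so}(d+1)$. Brackets of type $\{L,L\}$ and $\{\Lambda e,\Lambda e\}$ are linear in $L$, and brackets of type $\{L,\Lambda e\}$ are linear in $\Lambda e$.

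Let $\Sigma=\mathcal P\cap\{\Lambda=1\}$. An orbit in $\Sigma$ is given by an oriented plane $\Pi\subset\RR^d$ and a vector $e\in\Pi$ with $|e|<1$. Write $\RR^{d+1}=\RR^d\oplus\RR\mathbf n$, and let $Q$ be the compact manifold of oriented planes in $\RR^{d+1}$. The unit simple bivector $q\wedge v+e\wedge\mathbf n$ identifies the set of orbits with an open subset of $Q$. The functions $L$ and $e$ are smooth on $Q$. The complement of this open set is the set of rectilinear orbits
$$
\mathcal R=\{L=0\}\cong\{e\in\RR^d:|e|=1\}.
$$
We denote by $Q_0=\{e=0\}$ the set of circular orbits. It is connected, since $d\geq3$.

Away from $Q_0$, the pericentre gives a section of the circle bundle $\Sigma\to Q\setminus\mathcal R$. Gluing in $(Q\setminus Q_0)\times S^1$, we extend this bundle to a principal circle bundle $\pr:\widehat\Sigma\to Q$, which is trivial over $Q\setminus Q_0$. Over the two-sphere of circular orbits lying in a fixed $\RR^3\subset\RR^d$, it is the unit tangent bundle of $S^2$. So its real Euler class
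\begin{equation}\label{eq-euler}
\text{vanishes on $Q\setminus Q_0$ and does not vanish on $Q_0$.}
\end{equation}
This is the essential use of the assumption $d\geq3$.

For $\eta\in(0,1)$, put $\mathcal P_\eta=\{\frac12<\Lambda<2,\ |e|<1-\eta\}$ and $\Sigma_\eta=\Sigma\cap\mathcal P_\eta$. These sets are connected, invariant and relatively compact in $\mathcal P$.

\subsection{The normal form}

We need the first two averaged terms for a constant force. The second is the classical counterpart of the operator describing the quadratic Stark effect \cite{Sol}. We derive it because its coefficients matter below.

\begin{lemma}\label{lem-stark}
Fix $p\in\RR^d$ and let $H_1=-p\cdot q$. Define $\chi$ by $\{\chi,H_0\}=H_1-[H_1]$ and $[\chi]=0$. Then $[H_1]=\frac32\Lambda^2\,p\cdot e$, and the function $\Gamma_p=\frac12[\{H_1,\chi\}]$ is given on $\Sigma$ by
\begin{equation}\label{eq-Gamma}
\Gamma_p=-\frac12|p|^2+\frac3{16}\Big(|p|^2|e|^2-3(p\cdot e)^2-7|Lp|^2\Big).
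\end{equation}
\end{lemma}

\begin{proof}
Let $s=q\cdot v$. In terms of the eccentric anomaly $E$, we have $q=a(\cos E-|e|,\sqrt{1-|e|^2}\sin E)$ and $s=\sqrt a\,|e|\sin E$. Averages are taken with the weight $1-|e|\cos E$. This gives
$$
[q]=-\tfrac32ae,\qquad[v]=0,\qquad[s]=0,\qquad[sq]=\tfrac12aLe,
$$
and, for $a=1$,
$$
[|q|^2]=1+\tfrac32|e|^2,\qquad[(p\cdot q)^2]=\tfrac12|Lp|^2+\tfrac52(p\cdot e)^2.
$$
Along the flow of $H_0$, the derivatives of $sq$, $|q|^2v$ and $|q|^2q$ are
$$
e+2sv,\qquad sv-e-q/a,\qquad 2sq+|q|^2v.
$$
So $Y=a(\frac12sq-|q|^2v)$ satisfies $\{Y,H_0\}=q-[q]$ and $[Y]=\frac52a[sq]=\frac54a^2Le$. Hence $\chi=-p\cdot(Y-[Y])$. With $D=p\cdot\partial_v$, it follows that
$$
2\Gamma_p=[D(p\cdot Y)]-\tfrac54[D(a^2\,p\cdot Le)].
$$

We evaluate both terms at $a=1$, where $Da=2p\cdot v$. First,
$$
D(p\cdot Y)=2(p\cdot v)(p\cdot Y)+\tfrac12(p\cdot q)^2-|p|^2|q|^2.
$$
Integration by parts along the orbit gives $[(p\cdot v)(p\cdot Y)]=[p\cdot q]^2-[(p\cdot q)^2]$. Thus
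$$
[D(p\cdot Y)]=\tfrac34(p\cdot e)^2-\tfrac34|Lp|^2-|p|^2\big(1+\tfrac32|e|^2\big).
$$
Next, $(DL)w=(q\cdot w)p-(p\cdot w)q$ and $De=2(p\cdot v)q-(p\cdot q)v-sp$. Since $[(p\cdot q)v]=-[(p\cdot v)q]=\frac12Lp$, we have $[De]=-\frac32Lp$. As $[Da]=0$, we obtain
$$
[D(a^2\,p\cdot Le)]=\tfrac32\big((p\cdot e)^2-|p|^2|e|^2+|Lp|^2\big).
$$
These formulas give \eqref{eq-Gamma}.
\end{proof}

Let $B=\av{p\otimes p}$, which is a nonzero positive semidefinite matrix, and let $\tau=\tr B$. We write $\tr_\Pi B$ for the trace of the quadratic form $B$ restricted to a plane $\Pi$. On $\Sigma$ we have $\av{|Lp|^2}=(1-|e|^2)\tr_\Pi B$, so this expression is a smooth function on $Q$.

\begin{proposition}\label{prop-nf}
There are $m\in\{1,\dots,5\}$ and an invariant function $G$ on $\mathcal P$, independent of $t$ and $\eps$, with the following properties. For every $\eta$ and all small $\eps$, a symplectic change of variables on $\mathcal P_\eta$, which is $2\pi$-periodic in $t$ and $\mathcal O(\eps)$-close to the identity, transforms \eqref{eq-H} into
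\begin{equation}\label{eq-nf}
\eps^{-3}H_0+\eps^mG+\eps^{m+1}G_1+\eps^{12}G_2.
\end{equation}
Here $G_1,G_2$ are smooth in $(\eps,t,q,v)$ with bounded derivatives, and $G_1$ is invariant. Moreover, up to an additive constant and a positive factor, $G|_\Sigma=f\circ\pr$, where $f$ is one of the functions
\begin{align}
f&=c\cdot e,\qquad c\neq0,\label{eq-f1}\\
f&=\tr(\Omega L),\qquad\Omega=-\Omega^{\top}\neq0,\label{eq-f2}\\
f&=c\cdot e+\tau|e|^2-3Be\cdot e-7(1-|e|^2)\tr_\Pi B,\qquad c\in\RR^d.\label{eq-f3}
\end{align}
\end{proposition}

\begin{proof}
Consider a Hamiltonian $H$ with expansion $\eps^{-3}H_0+\sum_{j\geq1}\eps^jH_j$. Let $\Theta^\sigma$ be the flow of $\eps^n\chi(t,\cdot)$, with $t$ frozen. The change of variables $\Theta^1$ transforms $H$ into $H\circ\Theta^1-\eps^n\int_0^1\partial_t\chi\circ\Theta^\sigma\,d\sigma$, whose Taylor expansion is
\begin{equation}\label{eq-lie}
H+\eps^n\big(\{H,\chi\}-\partial_t\chi\big)+\frac{\eps^{2n}}2\big\{\{H,\chi\}-\partial_t\chi,\chi\big\}+\cdots.
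\end{equation}
We make finitely many such changes, always writing $H_j$ for the current coefficients. The generating functions and the coefficients are defined on all of $\mathcal P$, so they do not depend on $\eta$.

\emph{Averaging along the orbits.} For $j=1,\dots,11$ in turn, take $n=j+3$, and take $\chi$ with $\{\chi,H_0\}=H_j-[H_j]$ and $[\chi]=0$. This replaces $H_j$ by $[H_j]$. It changes no other term of order less than $j+3$. At the end, the Hamiltonian is invariant up to $\mathcal O(\eps^{12})$.

In case (b), the step $j=1$ gives
$$
\eps^{-3}H_0+\eps[H_1]-\eps^4\partial_t\chi+\tfrac12\eps^5\{H_1+[H_1],\chi\}+\mathcal O(\eps^6).
$$
Both $\partial_t\chi$ and $\{[H_1],\chi\}$ have zero average. So, after all the steps, we have
\begin{equation}\label{eq-half}
\eps^{-3}H_0+\tfrac32\eps\Lambda^2\,p(t)\cdot e+\eps^5\Gamma_{p(t)}+\mathcal O(\eps^6).
\end{equation}
In case (a) the term of order $\eps$ is the same.

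\emph{Averaging in time.} For $j=1,\dots,5$ in turn, take $n=j$ and $\chi=\int_0^t(H_j-\av{H_j})\,dt$. This function is periodic in $t$ and invariant, so $\{H_0,\chi\}=0$. The step replaces $H_j$ by $\av{H_j}$ and otherwise changes only terms of higher order. It preserves invariance up to $\mathcal O(\eps^{12})$. In case (a) we obtain $m=1$ and \eqref{eq-f1}, with $c=\av p$.

In case (b), let $\mathfrak g_j$ be the space of the functions $\Lambda^j\,c(t)\cdot\Lambda e$ if $j$ is odd, and of the functions $\Lambda^j\tr(\Omega(t)L)$ if $j$ is even. Then $\{\mathfrak g_i,\mathfrak g_j\}\subset\mathfrak g_{i+j}$. In \eqref{eq-half} we have
$$
H_j\in\mathfrak g_j\quad(1\leq j\leq4),\qquad H_5\in\Gamma_{p(t)}+\mathfrak g_5.
$$
By \eqref{eq-lie}, the first four steps preserve these relations, and the fifth gives $H_5\in\av{\Gamma_p}+\mathfrak g_5$. If one of the final coefficients $H_1,\dots,H_4$ is nonzero, we take the first of them as $G$ and obtain \eqref{eq-f1} or \eqref{eq-f2}. Otherwise we take $G=H_5$, and Lemma \ref{lem-stark} gives \eqref{eq-f3}.
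\end{proof}

\subsection{Critical points away from the rectilinear orbits}

The critical points of $f\circ\pr$ are always degenerate, and some of them may lie over $\mathcal R$. We call $f\in\mathcal C^\infty(Q)$ \emph{persistent} if there is $\eta$ with the following property: whenever $\Phi_k\in\mathcal C^\infty(\Sigma_\eta)$ and $d\Phi_k\to d(f\circ\pr)$ uniformly, $\Phi_k$ has a critical point for all large $k$.

\begin{lemma}\label{lem-top}
A function $f\in\mathcal C^\infty(Q)$ is persistent in each of the following cases:
\begin{itemize}
\item[(A)] the minimum of $f$ is not attained on $\mathcal R$;
\item[(B)] no critical value of $f|_{\mathcal R}$ belongs to the interval $f(Q_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Phi=f\circ\pr$. Adding constants to the $\Phi_k$, we may assume that $\Phi_k\to\Phi$ in $\mathcal C^1_{\rm loc}$. In case (A), choose $\eta$ so that $\Sigma_\eta$ contains the minimum set of $\Phi$. For $k$ large, $\Phi_k$ has a local minimum near this set.

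In case (B), choose regular values $\alpha<\beta$ of $f$ such that $f(Q_0)\subset(\alpha,\beta)$ and $[\alpha,\beta]$ contains no critical value of $f|_{\mathcal R}$. We denote sublevel sets by superscripts and use real coefficients. By \eqref{eq-euler}, the Euler class is nonzero on $f^\beta$ and zero on $f^\alpha$. Hence $H^2(f^\beta,f^\alpha)\neq0$. It follows that
\begin{equation}\label{eq-hom}
H^*(\Phi^\beta,\Phi^\alpha)\neq0.
\end{equation}
Otherwise the Gysin sequence would give $H^j(f^\beta,f^\alpha)\cong H^{j+2}(f^\beta,f^\alpha)$ for all $j$, which is impossible in finite dimension.

The critical points of $\Phi$ with values in $[\alpha,\beta]$ form a compact subset $Z$ of $\Sigma_\eta\cap\{\alpha<\Phi<\beta\}$, for some $\eta$. Let $\varrho$ be a cut-off function with compact support in this open set and equal to $1$ near $Z$. The functions $\Phi+\varrho(\Phi_k-\Phi)$ converge to $\Phi$ in $\mathcal C^1(\widehat\Sigma)$. For $k$ large they have the same sublevel sets as $\Phi$ at $\alpha$ and $\beta$. By \eqref{eq-hom} and the deformation lemma, each has a critical point in $\{\alpha\leq\Phi\leq\beta\}$. These points approach $Z$, so for $k$ large they are critical points of $\Phi_k$.
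\end{proof}

\begin{proposition}\label{prop-pers}
All the functions \eqref{eq-f1}, \eqref{eq-f2} and \eqref{eq-f3} are persistent.
\end{proposition}

\begin{proof}
The function \eqref{eq-f1} vanishes on $Q_0$, and its critical values on $\mathcal R$ are $\pm|c|$; so (B) holds. The function \eqref{eq-f2} vanishes on $\mathcal R$ and takes negative values; so (A) holds.

Let $f$ be given by \eqref{eq-f3}. We assume that its minimum is attained at some $e_*\in\mathcal R$, and we prove (B). Let $b_1\geq b_2$ be the two largest eigenvalues of $B$. Then $\tau\geq b_1>0$ and
\begin{equation}\label{eq-range}
f(Q_0)\subset[-7(b_1+b_2),0].
\end{equation}
Put $y=Be_*\cdot e_*\leq b_1$. Among the planes containing $e_*$, choose $\Pi$ with $\mu=\tr_\Pi B$ maximal. One such plane contains an eigenvector for $b_1$, so $\mu\geq b_1$. The span of the first two eigenvectors contains a unit vector orthogonal to $e_*$, so $\mu\geq y+b_2$.

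The function
$$
u\mapsto f(\Pi,ue_*)=u\,c\cdot e_*+u^2(\tau-3y+7\mu)-7\mu,\qquad0\leq u\leq1,
$$
is minimal at $u=1$. Hence $c\cdot e_*\leq-2(\tau-3y+7\mu)$. This gives $|c|\geq10b_1$, and also
\begin{equation}\label{eq-min}
\min f\leq-\tau+3y-14\mu\leq-\tau-11b_1-3b_2<-7(b_1+b_2).
\end{equation}

Now let $e$ be any critical point of $f|_{\mathcal R}=c\cdot e+\tau-3Be\cdot e$ on the unit sphere. Then $c=2(3B-\nu)e$ for some $\nu\in\RR$. The spectrum of $3B$ lies in $[0,3b_1]$ and $|c|\geq10b_1$, so either $\nu\geq5b_1$ or $\nu\leq-2b_1$. In the first case, the identity
$$
f(e')-f(e)=(\nu-3B)(e'-e)\cdot(e'-e),\qquad e'\in\mathcal R,
$$
shows that $f(e)=\min_{\mathcal R}f=\min f$. In the second case, $f(e)=\tau+3Be\cdot e-2\nu>0$. By \eqref{eq-range} and \eqref{eq-min}, in both cases $f(e)\notin f(Q_0)$.
\end{proof}

\subsection{From critical points to periodic solutions}

It remains to carry out a reduction in the spirit of \cite{Wei}. The estimates must be uniform, although the twist of $\eps^{-3}H_0=kH_0$ tends to infinity.

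\begin{proof}[Proof of Theorem \ref{teo-space}]
Take $m$, $G$ and $f$ from Proposition \ref{prop-nf}, and take $\eta$ from the persistence of $f$. We use \eqref{eq-nf} on $\mathcal P_{\eta/2}$ and work near the closure of $\Sigma_\eta$. Put $\delta=2\pi\eps^m$.

The time-$2\pi$ map of \eqref{eq-nf} is $\Psi=\kappa\circ\psi$. Here $\kappa$ is the time-$2\pi$ map of $kH_0$, and $\psi$ is that of
$$
\eps^mG+\eps^{m+1}G_1+\eps^{12}G_2\circ\phi_{kt\Lambda^{-3}}.
$$
For $0\leq t\leq2\pi$, the last term is $\mathcal O(\eps^{12}k^2)=\mathcal O(\eps^6)$ in the $\mathcal C^2$ norm with respect to $(q,v)$. Since $m\leq5$,
\begin{equation}\label{eq-psi}
\psi^{-1}={\rm id}-\delta X_G+\mathcal O(\eps\delta)\quad\text{in }\mathcal C^1.
\end{equation}

For $\zeta=(q,v)\in\Sigma_\eta$ and $|\theta|\leq1$, let
$$
w=(\lambda^2q,v/\lambda),\qquad\lambda=\Big(1+\frac\theta{2\pi k}\Big)^{-1/3}.
$$
Then $\Lambda(w)=\lambda$, and so $\kappa(w)=\phi_\theta(w)$, because $k$ is an integer. Set
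$$
z_0=\psi^{-1}(w),\qquad z_1=\phi_\theta(w)=\Psi(z_0),\qquad\Delta=z_1-z_0.
$$
We can write $\phi_\theta(w)-w=\theta X_\Lambda(\zeta)+\theta^2N_k(\zeta,\theta)$, with $N_k$ bounded in $\mathcal C^1$ uniformly in $k$. By \eqref{eq-psi} and the implicit function theorem, the scalar equation
\begin{equation}\label{eq-aux}
X_\Lambda(\zeta)\cdot\Delta=0
\end{equation}
has a smooth solution $\theta=\theta(\zeta)$, which is $\mathcal O(\delta)$ in $\mathcal C^1$. With this choice, $z_0$ and $z_1$ are maps $\Sigma_\eta\to\RR^{2d}$ which are $\mathcal O(\delta)$-close in $\mathcal C^1$ to the inclusion. Moreover,
\begin{equation}\label{eq-Delta}
\Delta=\theta X_\Lambda(\zeta)+\delta X_G(\zeta)+\mathcal O(\eps\delta).
\end{equation}

On $\Sigma_\eta$ consider the one-form
$$
\alpha=\tfrac12\omega(\Delta,dz_0+dz_1)=\tfrac12\omega(z_1,dz_1)-\tfrac12\omega(z_0,dz_0)+\tfrac12d\big(\omega(z_1,z_0)\big).
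$$
It is exact, because $z_1=\Psi(z_0)$ and $\Psi$ comes from a Hamiltonian flow. Write $\alpha=\delta\,d\Phi_k$. The form $\omega(X_\Lambda,\cdot)=d\Lambda$ vanishes on $T\Sigma$, so \eqref{eq-Delta} gives $d\Phi_k\to d(G|_\Sigma)$ uniformly. By Proposition \ref{prop-pers}, for every large $k$ the form $\alpha$ vanishes at some $\zeta\in\Sigma_\eta$.

At this point, $\Delta$ is $\omega$-orthogonal to the image of $dz_0+dz_1$, which is a hyperplane close to $T_\zeta\Sigma$. So $\Delta$ lies on a line close to $\RR X_\Lambda(\zeta)$. Together with \eqref{eq-aux}, this forces $\Delta=0$. Thus $z_0(\zeta)$ is a fixed point of $\Psi$. The corresponding $2\pi$-periodic solution of \eqref{eq-H} stays in a compact subset of $\mathcal P$ which does not depend on $k$. Since $x=k^{-2/3}q$, the theorem follows.
\end{proof}

\section{Forcing collisions}\label{sec4}

In this section we prove Theorem \ref{teo-sharp}. We fix $R=100$ and first rule out large solutions.

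\begin{lemma}\label{lem-far}
Let $|\nabla_xU|\leq10^{-5}$ on $\RR\times\RR^d$. Let $x$ be a generalized $2\pi$-periodic solution with $r=\max|x|=|x(t_0)|\geq R$. Then $|x(t)-x(t_0)|\leq r/4$ for all $t$. No such solution exists if $\nabla_xU=0$ for $|x|\geq2R$.
\end{lemma}

\begin{proof}
At $t_0$ we have $|\dot x|^2\leq-x\cdot\ddot x\leq r^{-1}+10^{-5}r$. Also, $|\ddot x|\leq1$ as long as $|x|\geq2$. So, for $|t-t_0|\leq\pi$,
$$
|x(t)-x(t_0)|\leq\pi(r^{-1}+10^{-5}r)^{1/2}+\pi^2/2\leq r/4.
$$
Under the last assumption, $|\nabla_xU|\leq\frac12|x|^{-2}$ everywhere. Then $\ddot x(t)\cdot x(t_0)<0$ for all $t$, which contradicts periodicity.
\end{proof}

\subsection{A central force}

The first example is a radial push which is felt by every orbit, but only along a short arc.

\begin{proof}[Proof of Theorem \ref{teo-sharp}(i)]
Let $\varrho$ be a smooth function, positive on $(-1,1)$ and zero elsewhere. For $|t|\leq\pi$ and $\delta>0$ small, put
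$$
g(t,r)=\delta\exp(-1/r)\,\varrho\Big(\frac r{2R}\Big)\varrho(t)\,\varrho\Big(\frac{6t}{r^{3/2}}\Big),\qquad U(t,x)=\int_0^{|x|}g(t,r)\,dr,
$$
and extend periodically in $t$. The function $g$ is flat at $r=0$, so $U$ is smooth. It is also bounded.

Suppose that $x$ is a classical $2\pi$-periodic solution. Lemma \ref{lem-far} gives $|x|<R$. The force is central, so the motion is planar. Write $x=re^{i\theta}$, with $\ell=r^2\dot\theta$ constant. We have $\ell\neq0$, since otherwise $\ddot r=-r^{-2}+g<0$. The periodic function $\ell\dot x-ie^{i\theta}$ has derivative $\ell ge^{i\theta}$. Hence
\begin{equation}\label{eq-obst}
\int_{-\pi}^\pi g(t,r(t))\cos(\theta(t)-\theta(0))\,dt=0.
\end{equation}

By Lemma \ref{lem-virial}, $K\geq1/R-\delta R$, and so
$$
h\leq-K/4+\delta R+4\pi^2\delta^2<0
$$
for $\delta$ small. Thus $|\dot x|^2\leq2/r$, which gives $|\frac d{dt}r^{3/2}|\leq3$ and $|\dot\theta|\leq\sqrt2\,r^{-3/2}$. If $g(t_1,r(t_1))\neq0$ and $|t_1|\leq\pi$, then $|t_1|\leq r(t_1)^{3/2}/6$. So $r^{3/2}\geq r(t_1)^{3/2}/2$ between $0$ and $t_1$, and $|\theta(t_1)-\theta(0)|\leq\sqrt2/3$. The integrand in \eqref{eq-obst} is therefore nonnegative. It is positive at $t=0$, a contradiction.
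\end{proof}

\subsection{The planar Stark problem}

The other examples are based on
\begin{equation}\label{eq-stark}
\ddot x=-\frac x{|x|^3}+(\eps,0),\qquad x\in\RR^2,
\end{equation}
where $\eps>0$ is now a small fixed number.

\begin{lemma}\label{lem-rect}
Every generalized $2\pi$-periodic solution of \eqref{eq-stark} with $|x|\leq R$ lies on one half of the $x_1$-axis and has collisions. If its lift satisfies $z(\sigma+S)=\pm z(\sigma)$, the linearization of \eqref{eq-LC} normal to the line of $z$ has no nonzero solution satisfying the same condition.
\end{lemma}

\begin{proof}
The quantity $h-\eps x_1$ is constant. At a maximum point of $|x|$, with value $r$, we have $|\dot x|^2\leq1/r+\eps r$. So this constant is at most $-1/(4R)$; call it $-2\omega^2$, with $\omega>0$. For $z=u+iv$, system \eqref{eq-LC} gives
$$
u_{\sigma\sigma}+(\omega^2-\eps u^2)u=0,\qquad v_{\sigma\sigma}+(\omega^2+\eps v^2)v=0.
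$$
For a nonzero solution of $y_{\sigma\sigma}+(\omega^2+b(\sigma))y=0$, the angle $\theta=\arg(y_\sigma+i\omega y)$ satisfies $\theta_\sigma=\omega+(b/\omega)\sin^2\theta$. Suppose that neither $u$ nor $v$ vanishes identically. Then the increments of their angles over $[0,S]$ differ by a multiple of $2\pi$. On the other hand, the increment for $v$ exceeds that for $u$ by a positive amount, which is at most
$$
\frac\eps\omega\int_0^S(u^2+v^2)\,d\sigma=\frac{2\pi\eps}\omega<2\pi.
$$
Hence $u\equiv0$ or $v\equiv0$. The same comparison, between the nonzero component and a solution of the normal linearization $y_{\sigma\sigma}+\omega^2y=0$, proves the last assertion. Collisions occur because $|x|$ is strictly concave where it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-sharp}(ii)]
By Lemmas \ref{lem-far} and \ref{lem-rect}, a classical $2\pi$-periodic solution of \eqref{eq-stark} stays in $\{|x|\geq75\}$. There the Jacobian of the force has norm less than $\frac12$. So $\av{|\ddot x|^2}=-\av{\dddot x\cdot\dot x}\leq\frac12\av{|\dot x|^2}$, and Wirtinger's inequality gives $\dot x\equiv0$.
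\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-sharp}(iii)]
Let $U_0$ be the product of $\eps x_1$ and a radial cut-off function, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$. By Lemmas \ref{lem-far} and \ref{lem-rect}, all generalized $2\pi$-periodic solutions for $U_0$ are rectilinear. On the half-axis $\pm x_1\geq0$, the motion with amplitude $\rho\leq R$ has collision energy $-1/\rho\mp\eps\rho$ and period
$$
P_\pm(\rho)=\sqrt2\,\rho^{3/2}\int_0^1\big((1-s)(s^{-1}\mp\eps\rho^2)\big)^{-1/2}ds.
$$
For $\eps$ small, both have positive derivative in $\rho$. The equation $P_\pm=2\pi/k$ has a unique solution $\rho_k^\pm=2k^{-2/3}+\mathcal O(\eps k^{-2})$. So the $2\pi$-periodic solutions are the time translates of two motions $x_k^\pm$, for each $k\geq1$. Scaling reduces $x_k^\pm$ to the case $k=1$ with parameter $\eps k^{-4/3}$, whence $A(x_k^\pm)=A_k+\mathcal O(k^{-2/3})$.

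Let $r_0=R$ and $r_k=2(k+\frac12)^{-2/3}$ for $k\geq1$. Then $r_k<\rho_k^\pm<r_{k-1}$. Choose a smooth function $\varrho_k(x)\geq0$, even in $x_2$, which is positive at the two points $(\pm\rho_k^\pm,0)$ and is supported in small discs around them. We take the discs inside $\{r_k<|x|<r_{k-1}\}$, and so small that $x_k^\pm$ visits them only within time $\pi/(4k)$ of its apocentres. The potential will be
$$
U=U_0+\sum_{k\geq1}\delta_kV_k,\qquad V_k(t,x)=\varrho_k(x)\cos kt.
$$
We say that a generalized $2\pi$-periodic solution has \emph{type $k$} if $r_k\leq\max|x|\leq r_{k-1}$. Such a solution does not meet the support of $V_j$ for $j<k$.

Fix $k$ and consider $U_0+\delta V_k+V$, with $V$ smooth and even in $x_2$. We claim that, if first $\delta>0$ and then $\|V\|_{\mathcal C^2}$ are taken small enough, there are exactly four solutions of type $k$, each with $k$ collisions per period.

Along a solution of type $k$ we have $h\geq-1/r_k$ somewhere. So Lemma \ref{lem-virial} bounds $K$, and hence $h$ and $S$. By compactness, the lifts of these solutions approach those of the translates of $x_k^\pm$ as $\delta$ and $V$ tend to zero. We treat $x_k^+$; for $x_k^-$, exchange $u$ and $v$. Use $(t,h,v,v_\sigma)$ as coordinates on the section $\{u=0\}$ of $\mathcal M$, modulo $z\mapsto-z$. We must find the points which the $k$-th return map shifts by $2\pi$ in $t$. The plane $\{v=v_\sigma=0\}$ is invariant by symmetry. By the last assertion of Lemma \ref{lem-rect} and the implicit function theorem, all the points in question lie in this plane. For $V=0$, the return map on the plane has the form
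$$
(t,h)\mapsto\big(t+kP(h)+\mathcal O(\delta),\ h+\delta\mu(t,h)+\mathcal O(\delta^2)\big),
$$
where $P(h)$ is the period and $P'>0$. When $kP(h)=2\pi$, integration along the unperturbed motion $x$ gives
$$
\mu(t,h)=\int_t^{t+2\pi}\nabla_xV_k\cdot\dot x\,ds=k\int_t^{t+2\pi}\varrho_k(x(s))\sin ks\,ds=-C_k\sin kt.
$$
Here $C_k>0$ by the choice of $\varrho_k$. We solve the first equation for $h$ and divide the second by $\delta$. This yields exactly $2k$ points modulo $2\pi$, all nondegenerate, and the same remains true for small $V$. Each solution accounts for $k$ of these points. So there are two solutions on each half-axis, as claimed.

Now choose the $\delta_k>0$ inductively, decreasing so fast that:
\begin{itemize}
\item the series converges in $\mathcal C^\infty$ and $|\nabla_xU|\leq10^{-5}$;
\item the claim applies for each $k$, with $\delta=\delta_k$ and $V=\sum_{j>k}\delta_jV_j$;
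\item the four solutions of type $k$ have action $A_k+\mathcal O(k^{-2/3})$.
\end{itemize}
Then $\nabla_xU(t,0)=(\eps,0)$, so (a) holds. By Lemma \ref{lem-far}, every generalized $2\pi$-periodic solution has some type, and is therefore one of those just found. Finally, $A_{k+1}-A_k$ has order $k^{-1/3}$, so for $k$ large only solutions of type $k$ can satisfy \eqref{eq-level}.
\end{proof}

\end{document}
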